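# Sharp rates and precise large deviations for the parking process on $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ritchie constructed the jamming limit of finite-range parking schemes on $\mathbb Z^d$. He proved a strong law for the density and super-exponential upper bounds for correlations and finite-volume errors. For nearest-neighbour parking in every dimension, we determine the exact factorial and exponential rates of the finite-volume error and of the pair correlation in every direction. For every nontrivial scheme, we strengthen the strong law to a large deviation principle and to a local asymptotic formula with relative error $O(n^{-d/2})$, valid for deviations up to a constant times the volume. This formula rests on a zero-free region that holds on all graphs of bounded degree.

## 1. Setting and earlier work

Let $G$ be a countable graph with degrees at most $\Delta\ge2$. Give its sites independent uniform times $\omega_v\in(0,1)$. Under a *local rule*, the site $v$ is tried once, at time $\omega_v$. It becomes permanently occupied or stays vacant according to a prescribed function of the set of its already occupied neighbours. In the *process on* $\Lambda\subset G$, only sites of $\Lambda$ are tried. Its final configuration is $\eta^\Lambda$, and $\eta=\eta^G$.

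A *scheme* in Ritchie's sense [R] is a translation-invariant local rule on $\mathbb Z^d$, with adjacency $0<|x-y|_\infty\le\nu$, that accepts the empty pattern. It is *nontrivial* if it rejects some pattern. *Cube exclusion* rejects every nonempty pattern. *Nearest-neighbour parking* rejects a site exactly when one of its $2d$ nearest neighbours is occupied. For this last rule we use the nearest-neighbour graph.

Following [R], the *armour* of $S\subset\Lambda$ is the set of sites reachable from $S$ by paths in $\Lambda$ along which $\omega$ decreases. We use three elementary facts.

* **(F1)** The probability that a decreasing path of $j$ steps starts at a given site is at most $\Delta^j/(j+1)!$. The same bound holds for paths ending there. Hence armours of finite sets are a.s. finite.
* **(F2)** On an armour $A$, the process on $\Lambda$ agrees with the process on $A$. This defines $\eta^\Lambda$ for infinite $\Lambda$.
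* **(F3)** Deleting sites that are unoccupied at time $t$ does not change the evolution up to time $t$.

Put $\Lambda_n=\{-n,\dots,n\}^d$. Let $N_n$ be the final number of particles in the process on $\{1,\dots,n\}^d$.

**Known rates.** Ritchie [R] proved that $\eta^{\Lambda_n}\to\eta$ a.s. For $\nu=1$ his bounds have the form
$$\mathbb P(\eta_0^{\Lambda_n}\ne\eta_0)\le \frac{C^n}{n!},\qquad |\operatorname{Cov}(\eta_0,\eta_x)|\le \frac{C^{|x|_\infty}}{\lfloor |x|_\infty/2\rfloor!}.$$
For nearest-neighbour parking, the path count in [CGRV] lowers the base in the first bound to $2d-1$. Penrose and Sudbury [PS] proved that $(-1)^{|x|_1}\operatorname{Cov}(\eta_0,\eta_x)\ge0$. Exact correlations are known on $\mathbb Z$ and on regular trees; see [PS] and its references. I know of no matching upper and lower bounds for $d\ge2$.

**Known results on the density.** Penrose [P] proved a weak law and a central limit theorem. Ritchie proved the strong law, with limit $\rho=\mathbb E\eta_0$. For nearest-neighbour parking on graphs of bounded degree, [PS, Theorem 7] gives normal approximation of the count $N$ in a set $W$, with error $C_\epsilon|W|^{1+\epsilon}(\operatorname{Var}N)^{-3/2}$. A law of the iterated logarithm and Gaussian concentration are in [CGRV]. Recent general results on finitary codings give Gaussian concentration [CGT] and rates in the central limit theorem [BKP].

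Large deviations were computed in one dimension in [K]. For continuum packing with finite input, there are large deviation principles [SY], moderate deviations [BESY] and a local central limit theorem [PP].

## 2. Results

We first define the constant in the sharp rates. For nearest-neighbour parking and a finite set $\gamma$, let $\partial\gamma$ be its set of outside neighbours, and put
$$q_t(\gamma)=\mathbb P(\text{no site of }\partial\gamma\text{ is occupied at time }t\text{ in the process on }\mathbb Z^d\setminus\gamma).$$
A path is *directed* if its steps lie in $\{e_1,\dots,e_d\}$. Let $\Sigma$ be the simplex of probability vectors in $\mathbb R^d$, and write $a^y=\prod_i a_i^{y_i}$, with $0^0=1$. Define
$$Z_{m,t}(a)=\sum_{\gamma}a^{\gamma_m}q_t(\{\gamma_1,\dots,\gamma_m\}),\qquad K_m(a)=\int_0^1Z_{m,t}(a)^{1/m}\,dt,$$
where the sum is over directed paths $0=\gamma_0,\gamma_1,\dots,\gamma_m$. For $u\in\Sigma$ put
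$$\kappa_m(u)=\inf_{a\in\Sigma}a^{-u}K_m(a).$$

**Theorem 1 (sharp rates).** *Consider nearest-neighbour parking on $\mathbb Z^d$, $d\ge1$. For every $u\in\Sigma$, the limit $\kappa(u)=\lim_m\kappa_m(u)$ exists and satisfies $u^{-u}/(2d-1)\le\kappa(u)\le u^{-u}$. Moreover,*
$$\mathbb P(\eta_0^{\Lambda_n}\ne\eta_0)=\frac{(\kappa(e_1)+o(1))^n}{n!}.$$
*If $n=|x|_1\to\infty$ and $(|x_1|,\dots,|x_d|)/n\to u$, then*
$$\operatorname{Cov}(\eta_0,\eta_x)=(-1)^n\,\frac{(2\kappa(u)+o(1))^n}{n!}.$$

Thus the logarithm of the true correlation exceeds that of Ritchie's bound, in absolute value, by a factor of $2$ along an axis and $2d$ along a main diagonal.

**Theorem 2 (zero-free region).** *There is $\epsilon_0=\epsilon_0(\Delta)>0$ with the following property. For every graph with degrees at most $\Delta$, every local rule, every $\Lambda$ and every finite $W\subset\Lambda$, the function*
$$\mathbb E\exp\Big(\sum_{v\in W}z_v\eta^\Lambda_v\Big)$$
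*has no zero in the complex polydisc $|z_v|<\epsilon_0$, and its logarithm has modulus at most $|W|$ there.*

*Consequently, the $j$th cumulant of $N=\sum_{v\in W}\eta_v^\Lambda$ has modulus at most $j!\,\epsilon_0^{-j}|W|$. If $\operatorname{Var}N>0$, the standardized $N$ is within $C(\Delta)|W|(\operatorname{Var}N)^{-3/2}$ of the standard normal law in Kolmogorov distance.*

The last bound removes the loss $|W|^\epsilon$ in [PS, Theorem 7] at jamming, and it holds for every local rule.

**Theorem 3 (law of the particle count).** *Consider any nontrivial scheme on $\mathbb Z^d$. There is $c>0$ such that the following hold.*

*(a) There are analytic functions $\psi_0,\dots,\psi_d$ on $|z|<\epsilon_0$ such that, uniformly there,*
$$\log\mathbb Ee^{zN_n}=\Psi_n(z)+O(e^{-cn}),\qquad \Psi_n(z)=\sum_{j=0}^d\psi_j(z)n^j.$$
*Also $\psi_d'(0)=\rho$ and $\psi_d''(0)>0$.*

*(b) There is an integer $s\ge1$ such that, uniformly over integers $k$ with $|k-\rho n^d|\le cn^d$,*
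$$\frac1s\sum_{j=0}^{s-1}e^{hj}\,\mathbb P(N_n=k+j)=\frac{e^{\Psi_n(h)-hk}}{\sqrt{2\pi\Psi_n''(h)}}\,\big(1+O(n^{-d/2})\big).$$
*Here $h$ is the real solution near $0$ of $\Psi_n'(h)=k$. For nearest-neighbour parking and cube exclusion one can take $s=1$, so the left side is $\mathbb P(N_n=k)$.*

*(c) The sequence $N_n/n^d$ satisfies a large deviation principle on $[0,1]$ with speed $n^d$. Its rate function is convex, vanishes only at $\rho$, and is analytic near $\rho$.*

To my knowledge, Theorems 1 and 3 are new for $d\ge2$, apart from the identification of $\rho$ and positivity of the variance for particular schemes. I also believe the zero-free region to be new. Auxiliary notation below is local to each section.

## 3. Proof of Theorem 1

By symmetry we take $x\ge0$ coordinatewise. The function $t\mapsto q_t(\gamma)$ is continuous and nonincreasing, and
$$(1-t)^{|\partial\gamma|}\le q_t(\gamma)\le1 .$$
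A directed path of $m$ sites has $|\partial\gamma|\le(2d-2)m+2\le2dm$. Hence
$$(2d-1+2/m)^{-1}\le K_m(a)\le1\qquad(a\in\Sigma).\tag{1}$$
Since $\inf_{a\in\Sigma}a^{-u}=u^{-u}$, this gives the bounds on $\kappa$ once the limit exists.

Fix $\delta\in(0,1/4)$ and then any sufficiently large $m\ge m_0(\delta)$. Both stay fixed as $n\to\infty$. We bound the rates above and below by $\kappa_m$, up to factors that tend to $1$ as $\delta\to0$.

### 3.1 Blocks

The *level* of a site is the sum of its coordinates. A *block* is a directed path $\gamma$ of $m$ sites. Number its levels $1,\dots,m$, and put $r=\lceil m/\sqrt{\log m}\rceil$. Define the following sets.

* $H$ is the slab of all sites with levels $2,\dots,m-1$.
* $M$ is the set of sites of $\partial\gamma$ with levels in $[3r,m-3r]$.
* $B=\partial\gamma\setminus M$, so $|B|\le14dr$.
* $D=H\setminus(\gamma\cup B)$.

Define also three events.

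* $E_t$: no site of $M$ is occupied at time $t$ in the process on $D$.
* $R$: some decreasing path of $r$ steps in $H\setminus\gamma$ starts in $\partial\gamma$.
* $R'$: some decreasing path of $r$ steps in $D$ starts in $M$.

Then $R'\subset R$. The events $E_t$ and $R'$ depend only on times in $D$, and $R$ depends only on times in $H\setminus\gamma$.

**Lemma 4.** *For $m\ge m_0(\delta)$, every block and every $t\le1-\delta$,*
$$\mathbb P(E_t\cup R)\le e^{\delta m}q_t(\gamma),\qquad \mathbb P(E_t\setminus R')\ge\tfrac34q_t(\gamma).$$

*Proof.* Define $E_t'$ like $E_t$, using the process on $\mathbb Z^d\setminus(\gamma\cup B)$. The first $r$ steps of any path from $M$ stay in $H$. By (F2), $E_t$ and $E'_t$ therefore coincide off $R'$.

By (F3), the event defining $q_t(\gamma)$ is contained in $E_t'$ and contains $E'_t\cap\{\omega>t\text{ on }B\}$. Thus
$$q_t(\gamma)\le\mathbb P(E_t')\le\delta^{-14dr}q_t(\gamma).$$
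Finally, $r=o(m)$ and $q_t(\gamma)\ge\delta^{2dm}$, while $\mathbb P(R)\le2dm(2d)^r/(r+1)!$ decays faster than every exponential in $m$. ∎

Call a block *open* if $E_t\cup R$ occurs with $t=\min_{v\in\gamma}\omega_v$.

**Lemma 5.** *Suppose two processes both try all sites within distance $r+1$ of $\gamma$, at the same times $\omega$. If they disagree at every site of $\gamma$, then $\gamma$ is open.*

*Proof.* Suppose $R$ fails, and put $t=\min_\gamma\omega$. Let $w\in\partial\gamma$ have level in $[r+2,m-r-1]$ and time less than $t$. Decreasing paths from $w$ avoid $\gamma$, and their first $r$ steps stay in $H$. They therefore have fewer than $r$ steps. So $w$ has the same armour and the same state in both processes. It is adjacent to a site occupied in one of them, so it is vacant in both.

Now take $w\in M$ with $\omega_w<t$. The previous paragraph applies to every site of $\partial\gamma$ in its armour, including $w$. Deleting the sites of $B$ from this armour leaves $w$ vacant, by (F3). By (F2), $w$ is vacant in the process on $D$. Hence $E_t$ occurs. ∎

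### 3.2 A covariance formula

Let $\omega'$ be an independent copy of $\omega$, and enumerate the sites in any order $z_1,z_2,\dots$. Obtain $\omega^z$ from $\omega$ by using $\omega'$ at $z$. Obtain $\omega^{[j]}$ by using $\omega'$ at $z_1,\dots,z_j$. Then
$$\operatorname{Cov}(\eta_0,\eta_x)=\frac12\sum_{j\ge1}\mathbb E\Big[\big(\eta_0(\omega)-\eta_0(\omega^{z_j})\big)\big(\eta_x(\omega^{[j-1]})-\eta_x(\omega^{[j]})\big)\Big].\tag{2}$$
This is the usual resampling identity; compare [C]. To prove it, telescope $\mathbb E[\eta_0(\omega)(\eta_x(\omega)-\eta_x(\omega'))]$ and symmetrize the $j$th term in $\omega_{z_j},\omega'_{z_j}$. The telescoping converges because armours are finite.

We also use the bipartite monotonicity behind [PS, Theorem 5]. Make finitely many even sites earlier and finitely many odd sites later. Then no even site loses a particle and no odd site gains one. Indeed, a site $v$ violating this is blocked, in the configuration where it is vacant, by a neighbour $w$. This $w$ also violates the claim, and its original time is smaller than that of $v$. Iterating gives an infinite decreasing path, which is impossible.

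It follows that every integrand in (2) is $0$ or $(-1)^n$, where $n=|x|_1$. Taking $z_1=z$, we get for every $z$
$$(-1)^n\operatorname{Cov}(\eta_0,\eta_x)\ge\tfrac12\,\mathbb P(\text{resampling }\omega_z\text{ changes both }\eta_0\text{ and }\eta_x).\tag{3}$$

### 3.3 Upper bounds

Consider the term of (2) with $z=z_j$, and put $\tilde\omega=\omega^{[j-1]}$. The pairs $(\omega_v,\tilde\omega_v)$ are independent over $v$.

When the time at $z$ is changed, every disagreement at distance greater than one from $z$ has an earlier neighbouring disagreement. So if the integrand is nonzero, there are decreasing disagreement paths from $0$ and from $x$ to within distance one of $z$. They use the fields $\omega$ and $\tilde\omega$ respectively. By (F1), the terms with $|z|_1>2n$ contribute $o(1)^n/n!$ in total. Only polynomially many terms remain, and we bound each uniformly.

Stop each path when it first comes within distance one of $z$, and extend it to $z$ if necessary. Join the paths at the first site of the first path that lies on the second. This gives a self-avoiding path $\pi_0=0,\dots,\pi_N=x$ with a junction index $k$ and two *arms*:

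* $\pi_0,\dots,\pi_{k-1}$, decreasing for $\omega$;
* $\pi_N,\dots,\pi_{k+1}$, decreasing for $\tilde\omega$.

By Lemma 5, every block in an arm at distance greater than $r+1$ from $z$ is open for the field of that arm.

The ordering conditions alone have probability $1/(k!(N-k)!)$. Hence paths with $N>n+n/\sqrt{\log n}$ contribute at most
$$\sum_{N>n+n/\sqrt{\log n}}\frac{(4d)^N}{N!}=\frac{o(1)^n}{n!}.$$

For the remaining paths, fix $N$, $k$ and the sequence of levels of $\pi$. There are $e^{o(n)}$ choices, since only $(N-n)/2=o(n)$ steps go down. Divide the levels $1,\dots,n$ into consecutive intervals of length $m$, ignoring a remainder. At most $N-n$ intervals contain a level visited more than once. In each other interval, the sites of $\pi$ form a block.

Among these blocks, discard those within $r+1$ levels of $z$ and those with an index within $m$ of $k$. This discards $O(1)$ blocks. To each retained block assign as *companions* the next $m$ indices towards the junction. They lie in the same arm, and their times are smaller than all times in the block. Different blocks have disjoint sets of companions, and all but $o(n)$ indices are companions.

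Condition on the times $s_i$ of the sites $\pi_i$, $i\ne k$, each in the field of its arm. The retained blocks lie in disjoint slabs containing no other path sites, so they are open independently. The event $E_t$ shrinks as $t$ grows. By Lemma 4, a block with minimum time $t$ is therefore open with probability at most $e^{\delta m}q_{t\wedge(1-\delta)}(\gamma)$.

Fix $a$ in the interior of $\Sigma$, and set
$$g(t)=e^\delta Z_{m,t\wedge(1-\delta)}(a)^{1/m}.$$
This function is nonincreasing and at least $\delta^{2d}$. Also $\int_0^1g\le e^\delta(K_m(a)+\delta)$.

Multiply the bound for each path by $1=a^{-x}\prod_i a^{\pi_i-\pi_{i-1}}$. Now sum over the coordinate directions of all steps, dropping the constraints on the endpoint and on self-avoidance. The sum factorizes as follows.

* The $m$ steps arriving at the sites of a retained block give $g(t)^m$. This is at most $\prod g(s_i)$ over its companions.
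* Every other upward step gives $\sum_i a_i=1$.
* Every downward step gives $\sum_i a_i^{-1}$.

The result is at most $e^{o(n)}a^{-x}\prod_{i\ne k}g(s_i)$. Integrating over the ordered times gives
$$e^{o(n)}a^{-x}\,\frac{(\int_0^1g)^N}{k!\,(N-k)!}.\tag{4}$$
Summing over $k$ replaces the reciprocal factorials by $2^N/N!$. Sum also over $N$, the level sequences and $z$. Then take the infimum over interior $a$, using (1) and the continuity of $K_m$. We obtain
$$\limsup\big(n!\,|\operatorname{Cov}(\eta_0,\eta_x)|\big)^{1/n}\le2\kappa_m(u)e^{O(\delta)}.\tag{5}$$

If $\eta^{\Lambda_n}_0\ne\eta_0$, a decreasing disagreement path runs from $0$ to the complement of $\Lambda_n$. Stop it at its first site $x$ with $|x|_\infty=n-r-1$. Lemma 5 applies to all its blocks. Paths longer than $n+n/\sqrt{\log n}$ are negligible as before. The others have polynomially many possible endpoints, each equal to $ne_1+o(n)$ up to a lattice symmetry. Applying (4) with $k=N$ gives
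$$\limsup\big(n!\,\mathbb P(\eta_0^{\Lambda_n}\ne\eta_0)\big)^{1/n}\le\kappa_m(e_1)e^{O(\delta)}.\tag{6}$$
The constants in $O(\delta)$ depend only on $d$.

### 3.4 Lower bounds

We build an event that transmits a change from $0$ to $x$, where $|x|_1=n$ and $x/n\to u$.

**Choice of weights.** The function $a^{-u}K_m(a)$ is invariant under scaling of $a$, and $K_m$ is nondecreasing in each coordinate. So it has a minimizer $a\in\Sigma$ with the same support as $u$. By (1), $a^{-u}\le d(2d+1)$. Hence the positive coordinates of $a$ are bounded below in terms of $d$ and $u$ alone.

Write $K=K_m(a)$ and $\varphi(t)=Z_{m,t}(a)^{1/m}$. For $t<1$, let $\mu_t$ be the law on directed paths of $m$ steps with weights $a^{\gamma_m}q_t(\gamma)/Z_{m,t}(a)$. Let $b(t)\in\Sigma$ be its mean displacement divided by $m$. Since $a_i\partial_{a_i}\varphi=b_i\varphi$, the first-order condition at the minimizer is
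$$u=K^{-1}\int_0^1b(t)\varphi(t)\,dt.$$
Put $u'=K^{-1}\int_\delta^{1-\delta}b\varphi\,dt$. Then $|u-u'|_1=O(\delta)$. Also $u_i'<u_i$ on the support of $u$, and $u_i'=0$ elsewhere.

Starting at $t_0=\delta$, choose consecutive windows $I_j=[t_{j-1},t_j)$ with $\int_{I_j}\varphi=Km/n$. Let $k$ be maximal with $t_k\le1-\delta$. Each window has length $O_{m,\delta}(1/n)$, and
$$|I_j|\,\varphi(t_{j-1})\ge Km/n,\qquad n':=n-mk=O(\delta)n.\tag{7}$$

**The transmitting event.** Consider directed paths $\Gamma_0=0,\dots,\Gamma_n=x$ that consist, after $\Gamma_0$, of blocks $\gamma^1,\dots,\gamma^k$ and a tail of $n'$ sites. Fix one tail for each possible endpoint $y\le x$ of the last block. Let $L$ be the set of sites off $\Gamma$ that belong to some $B(\gamma^j)$, are adjacent to the tail, or equal some $e_i$. Thus $|L|\le14drk+2dn'+d$.

Let $\mathcal C(\Gamma)$ be the event that all of the following hold.

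1. The times along each $\gamma^j$ increase and lie in $I_j$. The times along the tail increase and lie in $(1-\delta,1-\delta/2)$.
2. For each $j$, the event $E_{t_{j-1}}\setminus R'$ holds for $\gamma^j$, and no site of $M(\gamma^j)$ has its time in $I_j$.
3. All times in $L$ exceed $1-\delta/2$.

The sets $\Gamma$, $L$ and $D(\gamma^1),\dots,D(\gamma^k)$ are pairwise disjoint, because each slab omits the first and last levels of its block. These conditions are therefore independent. None involves $\omega_0$.

On $\mathcal C(\Gamma)$, no off-path neighbour $w$ of $\Gamma_i$, $i\ge1$, is occupied before $\Gamma_i$ is tried. This is clear for $w\in L$. Otherwise $\Gamma_i\in\gamma^j$ and $w\in M(\gamma^j)$ for some $j$. If $w$ is tried before $\Gamma_i$, then $\omega_w<t_{j-1}$. Decreasing paths from $w$ then avoid $\gamma^j$ and $L$, so their first $r$ steps stay in $D(\gamma^j)$. Since $R'$ fails, the whole armour of $w$ lies in $D(\gamma^j)$. Now $E_{t_{j-1}}$ shows that $w$ is vacant. Consequently, for $1\le i\le n$,
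$$\Gamma_i\text{ becomes occupied}\iff\Gamma_{i-1}\text{ is unoccupied at time }\omega_{\Gamma_i}.\tag{8}$$

The events $\mathcal C(\Gamma)$ are disjoint. To see this, let $\Gamma$ and $\Gamma'$ first differ at index $i$, necessarily in some block $j$. Then $\mathcal C(\Gamma')$ puts the time of $\Gamma_i'$ in $I_j$. Relative to $\Gamma$, that site belongs to $L$ or to $M(\gamma^j)$, so $\mathcal C(\Gamma)$ forbids this.

**Its probability.** By Lemma 4, condition 2 for block $j$ has probability at least
$$\tfrac34q_{t_{j-1}}(\gamma^j)-2dm|I_j|\ge\tfrac12q_{t_{j-1}}(\gamma^j)$$
for large $n$. Let $Y$ be the total displacement of independent paths with laws $\mu_{t_0},\dots,\mu_{t_{k-1}}$. Summing over $\Gamma$ and using (7) gives
$$\sum_\Gamma\mathbb P(\mathcal C(\Gamma))\ge\frac{(Km/n)^{mk}}{(2\,m!)^k}\cdot\frac{(\delta/2)^{14drk+(2d+1)n'+d}}{n'!}\cdot\mathbb E[a^{-Y};\,Y\le x].$$

By Riemann sums, $\mathbb EY/n\to u'$, and the coordinates of $Y$ have variance $O_m(n)$. So $Y/n\to u'$ in probability. Since $Y$ vanishes off the support of $u$, it follows that $\mathbb P(Y\le x)\to1$. The last expectation is therefore at least $a^{-nu}e^{-O(\delta)n}$.

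Now use $n!/n'!\ge(n/e)^{mk}$, $m!\le e\sqrt m\,(m/e)^m$, $K\le1$ and $r=o(m)$. For $m\ge m_0(\delta)$ we obtain
$$\liminf\Big(n!\sum_\Gamma\mathbb P(\mathcal C(\Gamma))\Big)^{1/n}\ge\kappa_m(u)\,e^{-O(\delta\log(1/\delta))},\tag{9}$$
where the implied constant depends only on $d$ and $u$.

**The covariance.** Put $z_i=\lfloor x_i/2\rfloor$. Apply the construction from $z$ to $x$, and its point reflection from $z$ to $0$. For any pair of paths, the two events share only coordinates at the level of $z$, and both require those times to exceed $1-\delta/2$. Their intersection thus has at least the product probability.

Require also that $\omega_z<\delta$ and $\omega_z'>1-\delta/2$. This costs a factor $\delta^2/2$. Under $\omega$, the site $z$ precedes all its neighbours and is occupied. Under $\omega^z$, it is tried after both paths. By (8), resampling $\omega_z$ changes both $\eta_0$ and $\eta_x$. Since $\binom n{|z|_1}=2^{n+o(n)}$, (3) and (9) give
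$$\liminf\big((-1)^n\,n!\operatorname{Cov}(\eta_0,\eta_x)\big)^{1/n}\ge2\kappa_m(u)\,e^{-O(\delta\log(1/\delta))}.\tag{10}$$

**The finite-volume error.** Apply the construction along the straight line from $z=-(n+1)e_1$ to $0$. Require also that $\omega_z<\delta$ and $\omega_{z-e_i}>\delta$ for all $i$, at a constant cost. Then $z$ is occupied in the infinite process and is never tried in the process on $\Lambda_n$. All armours used to prove (8) lie inside $\Lambda_n$ for large $n$, so (8) holds in both processes. They therefore disagree at $0$, and
$$\liminf\big(n!\,\mathbb P(\eta_0^{\Lambda_n}\ne\eta_0)\big)^{1/n}\ge\kappa_m(e_1)\,e^{-O(\delta\log(1/\delta))}.\tag{11}$$

The inequalities (5), (6), (10) and (11) hold for every $m\ge m_0(\delta)$, and their left sides depend on neither $m$ nor $\delta$. Take $\liminf_m$ in the upper bounds and $\limsup_m$ in the lower bounds, then let $\delta\to0$. This proves that $\kappa_m(u)$ converges and gives both asymptotic formulas. ∎

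## 4. Proof of Theorem 2

We encode armours by sparse sets of witnesses, and then use the standard induction for polymer partition functions; compare [KP, D].

Choose an integer $b\ge1$, and put
$$p=\frac{\Delta^b}{(b+1)!},\qquad D=\Delta^{4b+3},\qquad\theta=\frac1{e^2D(D+3)}.$$
Because of the factorial, we can fix $b$ so large that $p\le\theta/4$. Choose $\epsilon_0\le1/4$ with $e^{2\epsilon_0}-1\le\theta/4$.

Write $U^{(j)}$ for the set of sites within distance $j$ of $U$ in $G$. Call two sites *linked* if their distance is at most $4b+2$. Each site is linked to at most $D$ others. Fix a total order on $G$. For now, let $\Lambda$ be finite and let $|z_v|\le2\epsilon_0$ for all $v\in\Lambda$.

**Witnesses.** For $S\subset\Lambda$, let $A(S)$ be its armour. Scan, in the fixed order, the sites of $A(S)$ at distance greater than $b$ from $S$. Retain a site if no previously retained site is within distance $2b$. Call the retained set $T(S)$. Then
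$$A(S)\subset(S\cup T(S))^{(2b)}.\tag{12}$$
Each retained site is the endpoint of a decreasing path of $b$ steps. These events involve disjoint balls of radius $b$. By (F1),
$$\mathbb P(T(S)=T)\le p^{|T|}.$$

For $U\subset\Lambda$, define
$$w(U)=\sum_{S\subset U}\ \prod_{v\in S}(e^{z_v}-1)\ \mathbb E\Big[\mathbf 1_{\{T(S)=U\setminus S\}}\prod_{v\in S}\eta_v^\Lambda\Big].$$
Then $w(\emptyset)=1$ and $|w(U)|\le(\theta/2)^{|U|}$. Expanding $e^{z_v\eta_v}=1+(e^{z_v}-1)\eta_v$ gives
$$\mathbb E\exp\Big(\sum_{v\in\Lambda}z_v\eta_v^\Lambda\Big)=\sum_{U\subset\Lambda}w(U).$$
By (12) and (F2), each random variable in the definition of $w(U)$ is determined by the times in $\Lambda\cap U^{(2b+1)}$. Likewise, $w(U)$ depends on $\Lambda$ only through this set.

**Factorization.** Suppose $U=U_1\sqcup U_2$, with no link between the parts. Given $U=S\sqcup T$, put $S_i=S\cap U_i$ and $T_i=T\cap U_i$. We claim that
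$$\{T(S)=T\}=\{T(S_1)=T_1\}\cap\{T(S_2)=T_2\}.$$
On either event, $A(S_i)\subset U_i^{(2b)}$. For the right side this is (12). For the left side it follows from (12) because the two sets $U_i^{(2b)}$ are not adjacent.

Now $T(S)$ is the unique subset of $A(S)$ satisfying the following condition: a site $y\in A(S)$ belongs to it exactly when $\operatorname{dist}(y,S)>b$ and no earlier member is within distance $2b$. For $y\in U_i^{(2b)}$, this condition on $T$ involves only $S_i$ and $T_i$. This proves the claim.

The sets $U_i^{(2b+1)}$ are disjoint, so independence gives $w(U)=w(U_1)w(U_2)$.

**Absence of zeros.** For $V\subset\Lambda$ and $|\lambda_v|\le2$, put
$$\Xi_V(\lambda)=\sum_{U\subset V}w(U)\prod_{v\in U}\lambda_v.$$
We prove by induction on $|V|$ that $\Xi_V\ne0$ and
$$|\Xi_V/\Xi_{V\setminus v}-1|\le1/(D+2)\qquad(v\in V).$$
Decomposing according to the linked component $C$ of $v$ in $U$ gives
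$$\Xi_V-\Xi_{V\setminus v}=\sum_{C\ni v}w(C)\Big(\prod_{y\in C}\lambda_y\Big)\,\Xi_{V\setminus C^+},$$
where $C^+$ is $C$ together with all sites linked to it. By induction,
$$|\Xi_{V\setminus C^+}/\Xi_{V\setminus v}|\le\big(1+\tfrac1{D+1}\big)^{(D+1)|C|}\le e^{|C|}.$$
There are at most $(eD)^j$ link-connected sets of size $j$ containing $v$. The required ratio bound follows from $\sum_{j\ge1}(e^2D\theta)^j=1/(D+2)$. Adding sites one at a time also gives an analytic logarithm with
$$|\log\Xi_V(\lambda)|\le|V|.\tag{13}$$
Taking $V=\Lambda$ and $\lambda\equiv1$ proves the absence of zeros.

Now let $z$ be supported on $W$, with $|z_v|<\epsilon_0$. The function $f(\zeta)=\log\mathbb E\exp(\zeta\sum_v z_v\eta_v^\Lambda)$ is analytic for $|\zeta|\le2$. It satisfies $f(0)=0$ and $\operatorname{Re}f\le2\epsilon_0|W|$. The Borel–Carathéodory inequality gives $|f(1)|\le4\epsilon_0|W|\le|W|$. This uniform bound passes to infinite $\Lambda$ by (F1), (F2) and Montel's theorem.

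**Consequences.** Cauchy's estimates give the cumulant bounds. In particular, $\sigma^2:=\operatorname{Var}N\le C|W|$, and
$$\big|\log\mathbb Ee^{it(N-\mathbb EN)/\sigma}+t^2/2\big|\le C|W||t|^3/\sigma^3\qquad(|t|\le\epsilon_0\sigma/2).$$
For a small $c=c(\Delta)$, this bound applies on $|t|\le c\sigma^3/|W|$ and is at most $t^2/4$ there. Esseen's smoothing inequality now gives Kolmogorov distance $O(|W|/\sigma^3)$. ∎

## 5. Proof of Theorem 3

Positive constants $c$ may change from line to line.

### 5.1 The polynomial expansion

For $\ell\in\mathbb Z^d$, let $\Phi(\ell)=\log\mathbb Ee^{zN}$ for the process on a box with side lengths $\ell_1,\dots,\ell_d$. Set $\Phi(\ell)=0$ if some $\ell_i\le0$. Write $\nabla_i\Phi(\ell)=\Phi(\ell)-\Phi(\ell-e_i)$.

Take $z_v\equiv z$ in Section 4. In the Taylor series of $\log\Xi_\Lambda(\lambda)$, collect the monomials whose set of variables is exactly $C$. Their sum is determined by $\log\Xi_C$. By factorization, it vanishes unless $C$ is link-connected. It depends on $\Lambda$ only through $\Lambda\cap C^{(2b+1)}$.

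Suppose that $\ell_i$ is the longest side of a large box $\Lambda$, and set all $\lambda_v=\lambda$. Form four boxes by deleting neither, one or both of the two faces perpendicular to $e_i$. Let $F(\lambda)$ be the alternating sum of their functions $\log\Xi$, each computed with its own weights. Translation invariance gives $F(1)=\nabla_i^2\Phi(\ell)$.

A link-connected set of at most $c\ell_i$ sites is farther than $2b+1$ from one of these faces. Its contribution to $F$ therefore cancels, so $F$ vanishes at $0$ to order at least $c\ell_i$. By (13), $|F|\le4|\Lambda|$ on $|\lambda|\le2$. The Schwarz lemma gives $|F(1)|\le4|\Lambda|\,2^{-c\ell_i}$.

It follows that $\phi=\nabla_1^2\cdots\nabla_d^2\Phi$ satisfies $|\phi(\ell)|\le Ce^{-c|\ell|_\infty}$, uniformly in $z$. Inverting the differences gives
$$\Phi(n,\dots,n)=\sum_{1\le\ell_1,\dots,\ell_d\le n}\phi(\ell)\prod_{i=1}^d(n-\ell_i+1).$$
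Extending the sum to all positive $\ell_i$ changes it by $O(e^{-cn})$. The extended sum is a polynomial in $n$ of degree at most $d$, with coefficients analytic in $z$. This is $\Psi_n$. Since $\mathbb EN_n/n^d\to\rho$, we have $\psi_d'(0)=\rho$.

### 5.2 Every nontrivial scheme fluctuates

A *switch of size* $s\ge1$ consists of finite sets $Q^\circ\subset Q$ and three events of positive probability. The event $\mathcal G$ depends on the times in $Q\setminus Q^\circ$. The disjoint events $\mathcal G_0,\mathcal G_1$ depend on the times in the *core* $Q^\circ$. We require that on $\mathcal G\cap(\mathcal G_0\cup\mathcal G_1)$, for the process on any finite $\Lambda\supset Q$:

* the final configuration off $Q^\circ$ does not depend on the times in $Q^\circ$;
* the number of particles in $Q^\circ$ is a constant plus $s\mathbf 1_{\mathcal G_1}$.

Shielded regions of this kind give variance bounds for particular rules in [P, PS, CGRV]. The following argument supplies one for every scheme.

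**Lemma 6.** *Every nontrivial scheme has a switch. Nearest-neighbour parking and cube exclusion have switches of size one.*

*Proof.* Let $F\subset\Lambda_\nu\setminus\{0\}$ be a rejected pattern of minimum cardinality. It is nonempty. For $\ell>3\nu$, try the residue classes modulo $\ell\mathbb Z^d$ one at a time. Begin with the classes of $F$, followed by the class of $0$. Sites in the same class do not interact.

Each site in a class of $F$ sees fewer than $|F|$ particles and is accepted. Each site in the class of $0$ sees exactly $F$ and is rejected. The final periodic configuration therefore has density
$$\rho_\ell\in(0,1)\cap\ell^{-d}\mathbb Z.$$
Since $\ell^d$ and $(\ell+1)^d$ are coprime, $\rho_\ell\ne\rho_{\ell+1}$.

Let $Q^\circ$ be a large cube. Surround it by a wall of thickness $\nu$, and then by another layer of thickness $\nu$, to form $Q$. Let $\mathcal G$ require that the wall be tried before time $1/2$ in a fixed order, and the outer layer after time $1/2$. Let $\mathcal G_0$ and $\mathcal G_1$ require that the core be tried after time $1/2$ in the two periodic orders, with fixed tie-breaking.

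The wall then freezes in a deterministic configuration and separates the core from the exterior. Decreasing paths within the core have fewer than $(\ell+1)^d$ steps. So the two counts in the core are $\rho_\ell|Q^\circ|$ and $\rho_{\ell+1}|Q^\circ|$, up to errors of surface order. They differ when the core is large. After relabelling $\mathcal G_0,\mathcal G_1$ if necessary, this is a switch.

For nearest-neighbour parking, take
$$Q^\circ=\{-e_1,0,e_1\},\qquad J=\{\pm3e_1\}\cup\{\pm2e_j,\ \pm2e_1\pm e_j:j\ge2\}.$$
For cube exclusion, take
$$Q^\circ=\Lambda_\nu,\qquad J=(2\nu+1)(\Lambda_1\setminus\{0\}).$$
In each case $J$ is independent and has no neighbour in $Q^\circ$. Every outside neighbour of $Q^\circ$ has a neighbour in $J$. Let $\mathcal G$ require that $J$ be tried before time $1/2$ and its neighbours afterwards. This isolates the core. An order on the core beginning with $0$ gives one particle. An order beginning with $\nu e_1,-\nu e_1$ gives two, where $\nu=1$ in the nearest-neighbour case. ∎

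Put $V=n^d$, and place at least $cV$ disjoint translates of a switch in the box. Call a translate *active* if its event $\mathcal G\cap(\mathcal G_0\cup\mathcal G_1)$ occurs. The number $Y$ of active translates is binomial, with mean at least $cV$.

Condition on the set of active translates and on all times outside their cores. Then $N_n$ has the law of a constant plus
$$s\cdot\operatorname{Bin}(Y,\alpha),\qquad\alpha=\mathbb P(\mathcal G_1\mid\mathcal G_0\cup\mathcal G_1)\in(0,1).\tag{14}$$
Hence $\operatorname{Var}N_n\ge cV$, and so $\psi_d''(0)>0$. This completes (a).

### 5.3 The local formula

Let $\mathbb P_h$ have density $e^{hN_n}/\mathbb Ee^{hN_n}$, which is at most $e^{|h|V}$. By the binomial tail bound, there is $h_0\in(0,\epsilon_0/2)$ such that
$$\mathbb P_h(Y<cV)\le e^{-cV}\qquad(|h|\le h_0).$$
Under $\mathbb P_h$, the conditional description (14) still holds, with $\alpha$ replaced by $\alpha e^{hs}/(1-\alpha+\alpha e^{hs})$. Therefore $\chi(t)=\mathbb E_he^{it(N_n-k)}$ satisfies
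$$|\chi(t)|\le e^{-cV(1-\cos st)}+e^{-cV}.\tag{15}$$

Decrease $h_0$ so that $\Psi_n''\ge cV$ on $[-h_0,h_0]$ for large $n$. If $|k/V-\rho|$ is at most a small constant, then $\Psi_n'(h)=k$ has a unique solution in this interval. Fourier inversion gives
$$\frac1s\sum_{j=0}^{s-1}\mathbb P_h(N_n=k+j)=\frac1{2\pi}\int_{-\pi}^{\pi}\chi(t)J_s(t)\,dt,\qquad J_s(t)=\frac1s\sum_{j=0}^{s-1}e^{-ijt}.$$

In a small fixed neighbourhood of $0$, part (a) gives
$$\log\chi(t)=-\tfrac12\Psi_n''(h)t^2+O(V|t|^3+e^{-cn}),$$
and $J_s(t)=1+O(|t|)$. This neighbourhood contributes $(2\pi\Psi_n''(h))^{-1/2}+O(1/V)$.

The function $J_s$ vanishes at the nonzero multiples of $2\pi/s$ in $[-\pi,\pi]$. By (15), a neighbourhood of each contributes $O(\int|t|e^{-cVt^2}dt+e^{-cV})=O(1/V)$. The rest of the integral is exponentially small.

Finally,
$$\mathbb P_h(N_n=k+j)=e^{h(k+j)-\Psi_n(h)+O(e^{-cn})}\,\mathbb P(N_n=k+j).$$
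Since $\Psi_n''(h)$ is of order $V$, this proves (b).

### 5.4 The large deviation principle

We use the Ruelle–Lanford subadditivity method. Put $X_n=N_n/n^d$ and fix $\epsilon\in(0,1/2)$. Pack the box with $\lfloor n/(\ell+\nu)\rfloor^d$ cubes of side $\ell$, separated by corridors of width $\nu$. The uncovered fraction is at most $d\nu/\ell+o(1)$.

Require all times in the cubes to be below $1-\epsilon$, and all other times in the box to be above $1-\epsilon$. For $\ell\ge\ell_0(\epsilon)$ and large $n$, this has probability at least $e^{-3\epsilon n^d}$. Conditionally on this event, the densities in the cubes are independent copies of $X_\ell$, and $X_n$ is within $\epsilon/2$ of their average.

Prescribe densities within $\epsilon$ of $x$ in half the cubes, and within $\epsilon$ of $y$ in the others. This gives
$$\liminf_n\frac{\log\mathbb P(|X_n-\frac{x+y}2|<2\epsilon)}{n^d}\ge\frac{\log\mathbb P(|X_\ell-x|<\epsilon)+\log\mathbb P(|X_\ell-y|<\epsilon)}{2\ell^d}-3\epsilon.\tag{16}$$

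Set $y=x$, take $\limsup_\ell$, and let $\epsilon\downarrow0$. We find that the upper and lower limits of $n^{-d}\log\mathbb P(|X_n-x|<\epsilon)$ tend to a common value $-I(x)$. On a compact space, this implies the large deviation principle with lower semicontinuous rate $I$ [DZ, Theorem 4.1.11]. By (16), $I$ is midpoint convex, and hence convex.

By Varadhan's lemma and convex duality, $I$ is the Legendre transform of $\lim_n n^{-d}\log\mathbb Ee^{hN_n}$. This limit equals $\psi_d(h)$ near $0$, so
$$I(\psi_d'(h))=h\psi_d'(h)-\psi_d(h)$$
for small real $h$. Since $\psi_d''(0)>0$, the function $I$ is analytic and strictly convex near $\rho$, with $I(\rho)=I'(\rho)=0$. By convexity it has no other zero. This proves (c). ∎
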